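\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ineq}{Inequality}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}

\title{Triangles and neighborliness of the Barvinok--Novik orbitope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Barvinok--Novik orbitope $B_{2k}$ is the convex hull of the symmetric trigonometric moment curve. Its edges were determined by Vinzant. We determine its two-dimensional faces for every $k$ and list all faces of $B_6$. We also extend the edge threshold from pairs to $m$-tuples for every $m\le k$: the length of the longest arc on which any $m$ points span a face is a minimum over a finite family of trigonometric polynomials. For $m=k$ we find the minimizer. This proves a conjecture of Barvinok, Lee and Novik, its analogue for odd $k$, and the monotonicity in $k$ that they observed numerically.
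\end{abstract}

\section{The symmetric moment curve and its faces}

Fix $k\ge2$ and put $n=2k-1$ and $h=\pi/n$. Barvinok and Novik \cite{BN} introduced the curve
\[SM_{2k}(t)=(\cos t,\cos 3t,\dots,\cos nt,\ \sin t,\sin 3t,\dots,\sin nt)\]
and its convex hull $B_{2k}$ in order to build centrally symmetric polytopes with many faces. We identify $t$ with $e^{it}\in\bS^1$. A finite set $D\subset\bS^1$ \emph{spans a face} if $\conv SM_{2k}(D)$ is a proper face of $B_{2k}$, exposed or not.

Smilansky \cite{Smil} found all faces of $B_4$. For general $k$, two points span an edge if their arc distance is less than $2\pi(k-1)/n$ \cite{BN}, and Vinzant \cite{V} proved that they do not if it is greater. She left the faces of higher dimension as an open problem. All proper faces are simplices \cite{Sinn}, and some triangles of $B_6$ appear in \cite[\S7]{BN} and \cite[Example 1.4]{BLN}. But the facial structure has remained unknown even for $B_6$; see \cite{ABF,BLN,MS}. Our first theorem describes all triangles. Let $\zeta=e^{2\pi i/n}$, and let $\Pi=\conv(1,\zeta,\dots,\zeta^{n-1})$ be the regular $n$-gon.

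\begin{thm}\label{tri}
Let $k\ge3$. Three distinct points of $\bS^1$, no two of them antipodal, span a face of $B_{2k}$ if and only if
\[x+y\,\zeta^{k-1}\in\Pi\]
for every labeling $z_1,z_2,z_3$ of the points such that $z_3=xz_1+yz_2$ with $x,y$ real and $xy>0$. If $x+y\zeta^{k-1}$ is always interior to $\Pi$, the face is exposed.
\end{thm}

Interchanging $z_1$ and $z_2$ does not change the condition. So there is one condition if the points lie in a half circle, and there are three otherwise.

\begin{cor}\label{B6}
The faces of $B_{2k}$ with $n$ vertices are spanned by the regular $n$-gons. Those with $n-1$ vertices are spanned by the sets
\[\{t:\ \lambda\cos(t-\tau)=\cos 2jh\ \text{ for some } 1\le j\le k-1\},\qquad \cos h<\lambda\le1,\quad \tau\in\R.\]
For $k=3$, these faces, the triangles of Theorem~\ref{tri}, the pairs at distance at most $4\pi/5$ and the single points give all nonempty proper faces of $B_6$.
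\end{cor}

The edge theorem is also the first case of a question about neighborliness. For $2\le m\le k$, let $\phi_{k,m}$ be the largest length of an arc in which any $m$ points span a face. For odd $j\ge1$, let $V_j$ be the span of the functions $\cos it$ and $\sin it$ with $i\le j$ odd. Call $f\in V_n$ \emph{$m$-flat on $[a,b]$}, where $0<b-a<\pi$, if the zeros of $f'$ in $[a,a+\pi)$ are points
\[a=s_0<s_1<\dots<s_{2(k-m+1)}=b\]
of total multiplicity $n$, those of odd index are simple, and $f(s_j)=(-1)^j$ for all $j$.

\begin{thm}\label{flat}
Let $2\le m\le k$. Up to rotation there are finitely many $m$-flat polynomials, and $\phi_{k,m}$ is the least value of $b-a$ among them. In particular,
\[\phi_{k,m}\ge\frac{2\pi(k-m+1)}{2k-1},\qquad \phi_{k,2}=\frac{2\pi(k-1)}{2k-1},\qquad \phi_{k,3}=\pi-\arccos\frac{\cos2h}{\cos h}.\]
\end{thm}

The case $m=2$ is the threshold of \cite{BN,V}. The case $m=k$ is due to Barvinok, Lee and Novik \cite[Theorem 5.1]{BLN}, who write $\phi_k=\phi_{k,k}$. They prove that $\phi_k>\pi/2$ and $\phi_k\to\pi/2$, and compute $\phi_3$ and $\phi_4$. They conjecture the value of $\phi_k$ for even $k$, and they report numerical evidence that $\phi_k$ decreases. We settle both points.

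\begin{thm}\label{bln}
For every $k\ge2$, the minimum $\phi_k$ is attained by the $k$-flat polynomial $f$ for which $1-f$ has zeros of orders $2\lceil k/2\rceil$ at $a$ and $2\lfloor k/2\rfloor$ at $b$. For even $k$ this means that $\phi_k=2\alpha$, where $\alpha$ is the only root in $(0,\pi/2)$ of
\begin{equation}\label{eq:bln}
\cos\alpha+1+\sum_{j=1}^{k-1}(-1)^j\frac{(2j-1)!!}{(2j)!!}\tan^{2j}\alpha=0 .
\end{equation}
The sequence $\phi_2,\phi_3,\dots$ is strictly decreasing, and
\[\phi_k=\frac\pi2+\frac{\log(8\pi k)+o(1)}{4k}.\]
\end{thm}

As in \cite{BN}, we work with polynomials. The space $V_j$ consists of the binary forms of degree $j$ in $(\cos t,\sin t)$, and we set $V_{-1}=\{0\}$. Each $f\in V_j$ satisfies $f(t+\pi)=-f(t)$. If $f\ne0$, it has at most $j$ zeros modulo $\pi$, counted with multiplicity. Hence Hermite interpolation in $V_j$ with $j+1$ conditions modulo $\pi$ is uniquely solvable. For a multiset $D=t_1+\dots+t_m$ on $\bS^1$, put
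\[P_D(t)=\prod_i(1-\cos(t-t_i)),\qquad Q_D(t)^2=\prod_i\sin^2(t-t_i)=P_D(t)P_D(t+\pi).\]
We say that $f\in V_n$ \emph{supports} $D$ if $f\le1$ and $P_D$ divides $1-f$. It does so \emph{strictly} if $(1-f)/P_D$ has no zeros on $\bS^1$. A supporting $f$ satisfies $|f|\le1$, so a supported multiset contains no antipodal pair.

\begin{lemma}\label{dict}
A set spans a face if and only if it is supported, and the face is exposed if the set is strictly supported. Among multisets of size $m\le k$, the supported ones form a closed set and the strictly supported ones form an open set.
\end{lemma}
\begin{proof}
The exposed faces are spanned by the sets $f^{-1}(1)$ with $f\in V_n$ and $\max f=1$. Such a set has at most $n$ points, distinct modulo $\pi$, so its lift to the curve is linearly independent. Thus exposed faces are simplices. Every proper face is a face of one of them, which gives the first claim.

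Closedness follows from the compactness of $\{f\in V_n:|f|\le1\}$. Divisibility of $1-f$ by $P_D$ amounts to $2m\le n+1$ independent linear conditions. Written with divided differences, they vary continuously with $D$. So $f$ and $(1-f)/P_D$ can be made to vary continuously with $D$, which gives openness.
\end{proof}

\section{Alternating sets}

This section gives two criteria, one for a multiset to be strictly supported and one for it not to be supported. Both adapt Chebyshev's alternation argument. A finite set $S\subset\bS^1$ without antipodal pairs is \emph{alternating} if the points of $S$ and $S+\pi$ alternate around the circle. Equivalently, $S=\{s_i+i\pi\}$ for an odd number of points $s_1<\dots<s_r<s_1+\pi$.

\begin{lemma}\label{haar}
Let $j\ge-1$ be odd, and let $Z\subset\bS^1$ be finite with no antipodal pair. If $Z$ contains an alternating set of size $j+2$, then no nonzero element of $V_j$ is nonnegative on $Z$. Otherwise some element of $V_j$ is positive on $Z$.
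\end{lemma}
\begin{proof}
For $\eta\in V_j$ and $s_1<\dots<s_{j+2}<s_1+\pi$, Lagrange interpolation gives
\[\sum_i\frac{\eta(s_i)}{\prod_{l\ne i}\sin(s_i-s_l)}=0.\]
If $\eta(s_i+i\pi)\ge0$ for all $i$, no two terms have opposite signs. So all of them vanish, and $\eta=0$.

For the second claim we may assume $Z\neq\emptyset$. Around the circle, the points of $Z$ and $Z+\pi$ form $2A$ runs, with $A$ odd. One point from each run of $Z$ gives an alternating set, and this has alternating subsets of every smaller odd size. Hence $A\le j$. A product of $A$ linear forms vanishing between the runs lies in $V_j$ and has constant sign on $Z$.
\end{proof}

For multisets of size $m\le k$ we write $r=n+2-2m$.

\begin{lemma}\label{alt}
Suppose that $f$ supports a multiset $D$ of size $m\le k$, and that no polynomial supports $D$ strictly. Then $f$ supports $D+S$ for some alternating set $S$ of size $r$.
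\end{lemma}
\begin{proof}
Let $Z$ be the zero set of $G=(1-f)/P_D\ge0$. Since $f=1$ on $Z$, the set $Z$ has no antipodal pair and misses $D+\pi$. The zeros of $G$ have even order, so it suffices to find $S$ inside $Z$. If there is none, Lemma~\ref{haar} gives $\eta\in V_{r-2}$ positive on $Z$. Then $f_\epsilon=f-\epsilon Q_D^2\eta$ lies in $V_n$, and
\[(1-f_\epsilon)/P_D=G+\epsilon\,\eta\,P_D(t+\pi)\]
is positive everywhere for small $\epsilon>0$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{trap}
Let $E$ be a multiset of size $m-1$, where $2\le m\le k$, and let $C$ be a set of size $r+1$. Suppose that $g\in V_n$ and that $P_{E+C}$ divides $1-g$. If $g(t_0)<1$ and $C\cup\{t_0+\pi\}$ is alternating, then $E+t_0$ is not supported.
\end{lemma}
\begin{proof}
Suppose that $f$ supports $E+t_0$. Then $g-f=Q_E^2\eta$ with $\eta\in V_r$, and
\[\eta(t)\,P_E(t+\pi)=(1-f)/P_E-(1-g)/P_E.\]
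The right side is nonnegative on $C$. The set $C$ misses $E+\pi$, where $g=-1$, so $\eta\ge0$ on $C$. Also $\eta(t_0)<0$, so $\eta(t_0+\pi)>0$. This contradicts Lemma~\ref{haar}.
\end{proof}

\section{Understanding the largest faces}

Let $T_n$ be the Chebyshev polynomial, so that $T_n(\cos\theta)=\cos n\theta$. For $\lambda\ge\cos h$, define $\theta_1<\dots<\theta_{n-1}$ in $[0,\pi]$ by
\[\lambda\cos\theta_i=\cos ih.\]
The polynomial $g_\lambda(t)=T_n(\lambda\cos t)$ lies in $V_n$, and $1-g_\lambda$ is divisible by $P_D$ for $D=\sum_i(\theta_i+i\pi)$. These polynomials are the deformations of $\cos nt$ used in \cite[\S5]{BN} and \cite[Example 5.2]{BLN}. The classical differential equation of Chebyshev shows that nothing else supports so many points.

\begin{lemma}\label{class}
If $f$ supports a multiset $D$ of size $n-1$, then after a rotation $f=g_\lambda$ with $\cos h\le\lambda\le1$.
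\end{lemma}
\begin{proof}
We have $1-f^2=(1-f(t))(1-f(t+\pi))=Q_D^2R$ for a quadratic form $R\ge0$. Also $f'=Q_D\ell$ for a linear form $\ell\neq0$. Rotate so that $\ell=\kappa\sin t$. The polynomial
\[f'^2-n^2(1-f^2)=Q_D^2(\ell^2-n^2R)\]
has no term $e^{\pm2int}$, so $\ell^2-n^2R$ is constant. Since $R(0)\ge0$, we get $n^2R=\kappa^2(\lambda^{-2}-\cos^2t)$ with $0<\lambda\le1$.

With $\gamma(t)=\arccos(\lambda\cos t)$, this says that $f'^2=n^2\gamma'^2(1-f^2)$. So $f=\cos(n\gamma+\gamma_0)$ on some interval. If $\lambda=1$, then $f$ is a rotation of $\cos nt$. If $\lambda<1$, then $\sin n\gamma$ is $\sqrt{1-\lambda^2\cos^2t}$ times a nonzero polynomial in $\cos t$, which forces $\sin\gamma_0=0$. Thus $f=\pm g_\lambda$, and a rotation by $\pi$ removes the sign. Finally, $1-g_\lambda$ has fewer than $2n-2$ zeros if $\lambda<\cos h$.
\end{proof}

The first two claims of Corollary~\ref{B6} follow by listing the points where $g_\lambda=1$. The last claim then follows from Theorem~\ref{tri} and the edge theorem of \cite{BN,V}.

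\section{Proof of Theorem \ref{tri}}

The polygon $\Pi$ is cut out by the inequalities $\operatorname{Re}(\zeta^az)\ge-\cos h$ for integers $a$, and $\zeta^{k-1}=-e^{-ih}$. Hence $x+y\zeta^{k-1}\in\Pi$ if and only if
\begin{equation}\tag{$I_j$}
x\cos eh-y\cos oh\ \ge\ -\cos h
\end{equation}
for $j=0,\dots,n-1$, where $e$ is the even and $o$ the odd member of $\{j,j+1\}$.

\medskip\noindent\textbf{Necessity.}
Suppose that $(I_j)$ fails for some $1\le j\le n-2$ and some labeling with $xy>0$. Let $L$ be the linear form on $\R^2$ with $L(z_1)=\cos eh$ and $L(-z_2)=\cos oh$. Then $L(z_3)<-\cos h$. After a rotation, $L=\lambda\cos t$ with $\lambda>\cos h$, and $-z_3$ lies in the arc $(-\theta_1,\theta_1)$. Since $T_n$ increases on $(-\infty,-\cos h]$, we have $g_\lambda(z_3)<1$.

Now $z_1=\pm\theta_e$ and $-z_2=\pm\theta_o$ as angles. If the two signs differed, the short arc from $z_1$ to $-z_2$ would contain $(-\theta_1,\theta_1)$ or its antipode. It would then contain one of $\pm z_3$, contrary to $xy>0$. After a reflection we may therefore assume $z_1=\theta_e$ and $z_2=\theta_o+\pi$. Put
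\[C=\{\theta_i+i\pi:\ 1\le i\le n-1,\ i\ne j,j+1\}.\]
Then $C\cup\{-z_3\}$ is alternating. Lemma~\ref{trap}, with $E=z_1+z_2$ and $g=g_\lambda$, shows that the three points do not span a face.

Thus a face satisfies $(I_1),\dots,(I_{n-2})$ for every labeling with $xy>0$. Interchanging $z_1$ and $z_2$ turns $(I_0)$ into $(I_{n-1})$, so only $(I_0)$ remains. If $x,y>0$, it follows from the triangle inequality $y<1+x$. If $x,y<0$, write $a_1z_1+a_2z_2+a_3z_3=0$ with all $a_i>0$. Then $(I_2)$ reads
\[a_3\cos h-a_1\cos2h+a_2\cos3h\ge0.\]
Add the same inequality with $z_2$ and $z_3$ interchanged, and divide by $2\cos2h>0$. The result is $(a_2+a_3)\cos h\ge a_1$, which is $(I_0)$.

\medskip\noindent\textbf{Sufficiency.}
A triple satisfies $a_1z_1+a_2z_2=\pm a_3z_3$, where the $a_i$ are positive, sum to $1$ and obey the strict triangle inequalities. Fix the sign. Up to rotation and reflection, the triples are then parametrized by $(a_1,a_2,a_3)$, and the conditions of the theorem are linear inequalities in these parameters. Let $U$ be the convex set on which they hold strictly.

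The set $U$ contains a supported triple. For the minus sign take an equilateral triangle. It is supported by $\cos3t$, and $|1+\zeta^{k-1}|=2\sin(h/2)$ is less than the inradius $\cos h$ of $\Pi$. For the plus sign take $\{-\epsilon,0,\epsilon\}$ with $\epsilon$ small, so that $x=y$ is near $1/2$. This triple spans a face by Theorem~\ref{flat}, whose proof does not use Theorem~\ref{tri}.

We claim that every supported $D\in U$ is strictly supported. Given this, Lemma~\ref{dict} and connectedness show that all of $U$ is strictly supported. Its closure is then supported, and the theorem follows.

Suppose that the claim fails for $D$. By Lemmas~\ref{alt} and~\ref{class}, after a rotation some $g_\lambda$ with $\cos h\le\lambda\le1$ supports $D+S$, where $S$ is alternating of size $n-4$.

If $\lambda=1$, then $D$ and $S$ are disjoint subsets of a regular $n$-gon. Order its vertices cyclically modulo $\pi$. Since $S$ alternates, the four vertices outside $S$ occur in runs of even length. So two points of $D$ are neighbors, and by symmetry we may take them to be $z_1=1$ and $z_2=\zeta^{k-1}$. Then $xy>0$, and $x+y\zeta^{k-1}=z_3$ is a vertex of $\Pi$. Thus $D\notin U$.

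If $\lambda<1$, then $D+S=\sum_{i=1}^{n-1}(\theta_i+i\pi)$. Successive indices used by $S$ differ by odd numbers. So the three indices used by $D$ are a pair $j,j+1$ together with one of $1$ and $n-1$. Label the points so that $z_1=\theta_e$ and $z_2=\theta_o+\pi$. Then $xy>0$, and the form $\lambda\cos t$ takes the value $-\cos h$ at $z_3$. This is equality in $(I_j)$, so again $D\notin U$. \qed

\section{Proof of Theorem \ref{flat}}

An $m$-flat $f$ is monotone between consecutive critical points, so $|f|\le1$. Note that $2(k-m+1)=r+1$.

\medskip\noindent\textbf{Every $m$-flat polynomial gives $\phi_{k,m}\le b-a$.}
Put $S=\{s_j+j\pi:1\le j\le r\}$. Counting multiplicities shows that $f$ supports $D+S$ for a multiset $D$ of size $m$ in $[a,b]$ that contains $b$. Apply Lemma~\ref{trap} with $g=f$, $E=D-b$, $C=S\cup\{b\}$ and $t_0$ slightly larger than $b$. The multiset $E+t_0$ is not supported. By Lemma~\ref{dict}, neither are the nearby sets of $m$ distinct points.

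\medskip\noindent\textbf{Some $m$-flat polynomial gives $\phi_{k,m}\ge b-a$.}
By compactness there is a shortest arc $[a,b]$ containing a multiset $D$ of size $m$ that is not strictly supported. We have $a<b$. Indeed, the element of $V_n$ with value $1$ at $a$ and derivative a negative multiple of $\sin^n(t-a)$ supports $k\cdot a$ strictly. Lemma~\ref{alt} then shows that $m\cdot a$ is strictly supported for $m<k$ as well.

Every multiset of size $m$ in $[a,b]$ is a limit of multisets in shorter arcs, and so is supported. Hence $\phi_{k,m}\ge b-a$. Minimality gives $a,b\in D$, so $b-a<\pi$. Let $f$ support $D+S$ as in Lemma~\ref{alt}. We show that $f$ is $m$-flat on $[a,b]$.

Let $s_1<\dots<s_r$ be the representatives of $S$ modulo $\pi$ in $[a,a+\pi)$. The values $f(s_j)=\pm1$ alternate. List these points, the points of $D$ and $a+\pi$ in increasing order, and let $A$ be the number of sign changes of $f$ along the list. A point of multiplicity $\mu$ in $D+S$ is a zero of $f'$ of order at least $2\mu-1$. Between neighbors of equal sign, $f'$ has a further zero. Thus
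\[2(m+r)-A\le n,\qquad\text{that is,}\qquad A\ge r+2.\]
The list starts with the value $1$, ends with $-1$, and has at most $(r+1)/2$ other negative values. So $A=r+2$, the points $s_1,s_3,\dots,s_r$ have value $-1$, and $s_r$ is followed by a point of $D$. Therefore
\[s_0:=a<s_1<\dots<s_r<s_{r+1}:=b,\qquad f(s_j)=(-1)^j.\]

Suppose that some $t\in D$ lies in an open interval $(s_j,s_{j+1})$. Choose $t_0$ near $t$, on the side of the endpoint of even index, with $f(t_0)<1$. Then $S\cup\{t,t_0+\pi\}$ is alternating. By Lemma~\ref{trap}, the multiset $D-t+t_0$ is not supported, although it lies in $[a,b]$. This contradiction shows that $D$ is concentrated on the $s_j$ with $j$ even. The points $s_j$ now account for all $n$ zeros of $f'$, and $f$ is $m$-flat.

\medskip\noindent\textbf{The remaining claims.}
An $m$-flat $f$ is a rational function of $e^{it}$ of degree $2n$. Its poles are $0$ and $\infty$, and its critical values lie in $\{1,-1,\infty\}$. There are only finitely many covers of the sphere of a given degree branched over three points, so there are finitely many such $f$ up to rotation.

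The Bernstein--Szeg\H{o} inequality \cite[\S5.1]{BE} states that $f'^2+n^2f^2\le n^2$ for a real trigonometric polynomial of degree at most $n$ with $|f|\le1$. It gives $s_{j+1}-s_j\ge h$, and hence the lower bound. For $m=2$, the polynomial $\cos nt$ attains this bound.

A $3$-flat polynomial supports a multiset of size $n-1$ and has a multiple critical point. By Lemma~\ref{class} it is a rotation of $g_{\cos h}$. So $\pi-(b-a)$ is one of the numbers
\[\theta_{j+1}-\theta_j=\int_{jh}^{(j+1)h}\Big(1-\frac{\sin^2h}{\sin^2\theta}\Big)^{-1/2}d\theta,\qquad 1\le j\le n-2.\]
The largest is $\theta_2-\theta_1=\arccos(\cos2h/\cos h)$. It occurs, because $g_{\cos h}$ is $3$-flat on $[\theta_2,\pi]$. \qed

\section{Polynomials with two flat maxima}

We now take $m=k$. Let $p\ge q\ge1$ with $p+q=k$, and put $\delta=p-q$ and $N=k-\frac12$. For $0<b-a<\pi$, there is a unique $f\in V_n$ such that $1-f$ vanishes to order $2p$ at $a$ and to order $2q$ at $b$. With one zero from Rolle's theorem, this accounts for all zeros of $f'$ modulo $\pi$. So $f$ decreases on $[b,a+\pi]$, and $1-f$ is positive on $(a,b)$ with a single maximum. Call the maximum value $M_\delta(c)$, where $c=-\cos(b-a)$. Up to reflection, the $k$-flat polynomials are exactly those with $M_\delta(c)=2$.

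The function $M_\delta$ is strictly increasing (compare \cite[\S\S4--5]{BLN}). Indeed, $\partial_b(1-f)\in V_n$ has zeros of orders $2p$ at $a$ and $2q-1$ at $b$, and hence no others modulo $\pi$. It is positive just left of $b$, and so on all of $(a,b)$. Moreover $M_\delta\to0$ as $b\to a$, while $M_\delta>2$ for $b-a>\pi-h$ by the Bernstein--Szeg\H{o} inequality. Thus $M_\delta(c_\delta)=2$ for exactly one $c_\delta$, and Theorem~\ref{flat} gives
\begin{equation}\label{eq:min}
\phi_k=\pi/2+\arcsin\big(\min\nolimits_\delta c_\delta\big).
\end{equation}

We compare the $M_\delta$ by means of Hermite's contour integral. Take $a=l$ and $b=\pi-l$, so that $c=\cos2l$. Let $s=\pi/2+\sigma\in(a,b)$ and $|\tau|<l$, and put
\[X=\cos(\sigma-l),\quad Y=\cos(\sigma+l),\quad X'=\sin(l+\tau),\quad Y'=\sin(l-\tau).\]
Integrate
\[\frac{1-f(z)}{\sin^{2p}(z-a)\sin^{2q}(z-b)\sin(s-z)}\]
around the strip $-\tau<\operatorname{Re}z<\pi-\tau$. The only pole is $s$, and the integrand decays at infinity. The part containing $f$ is $\pi$-periodic and cancels, while the other part changes sign under $z\mapsto z+\pi$. Therefore
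\begin{equation}\label{eq:herm}
1-f(s)=\frac1\pi\int_{-\infty}^\infty\frac{X^{2p}\,Y^{2q}\,d\xi}{\sin^{2p}(l+\tau-i\xi)\,\sin^{2q}(l-\tau+i\xi)\,\cos(\sigma+\tau-i\xi)}.
\end{equation}
Write $X/Y=e^u$ and $X'/Y'=e^v$, where $u$ and $v$ range over $\R$. The addition formulas give
\[\omega:=\frac{XY}{\cos^2l}=\frac{1-c}{\cosh u-c},\qquad \omega':=\frac{X'Y'}{\sin^2l}=\frac{1+c}{\cosh v+c},\]
\begin{equation}\label{eq:cos}
\cos(\sigma+\tau)=\frac{X'Y+XY'}{\sin2l}\ \ge\ \sqrt{\omega\omega'}.
\end{equation}

Our reference quantity is the integral \eqref{eq:herm} with $\sigma=\tau=0$ and both exponents equal to $k$. For $g>0$,
\[\int_{-\infty}^\infty\frac{d\xi}{(g+\sinh^2\xi)^k\cosh\xi}=g^{-N}I(g),\qquad I(g)=\int_0^\infty\frac{dy}{\sqrt y\,(1+y)^k(1+gy)}.\]
So, with $\Lambda=2N\artanh c$, the reference quantity is
\[W=\pi^{-1}e^\Lambda\cos l\cdot I(\sin^2l).\]
For even $k$, symmetry gives $M_0=W$.

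Let $\beta_k=4^{-k}\binom{2k}k$ and $W^\circ=\beta_ke^\Lambda\cos l$. We have $I(1)=\pi\beta_k$ and $I(0)=\pi\beta_{k-1}\le\sqrt{\pi/(k-1)}$. For $g=\sin^2l$, the ratio $(1+y)/(1+gy)$ lies between $1+\frac{y}{1+y}\cos^2l$ and $1+y\cos^2l$. Evaluating the resulting beta integrals gives
\begin{equation}\label{eq:W}
1+\frac{\cos^2l}{2k+2}\le\frac W{W^\circ}\le1+\frac{\cos^2l}{2N},\qquad\qquad W\le\frac{e^\Lambda\cos l}{\sqrt{\pi(k-1)}}.
\end{equation}
The next two lemmas use the inequalities collected in Section~\ref{ineqs}.

\begin{lemma}\label{low}
If $k$ is odd and $0\le c\le1/3$, then $\log(M_1/W)\ge-\varepsilon$, where $\varepsilon=c/N+1/(16N^2)$.
\end{lemma}
\begin{proof}
Take $\tau=0$ and put $y=\sinh^2\xi$. The identity in \eqref{eq:cos} also holds for complex $\tau$, and it turns the integrand of \eqref{eq:herm} into
\[\Big(\frac{XY}{\sin^2l+y}\Big)^k\Big(\frac{\sin2l}{Y\sin(l-i\xi)}-\frac1{\cos(\sigma-i\xi)}\Big).\]
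We have
\[\operatorname{Re}\frac1{\sin(l-i\xi)}=\frac{\sin l\cosh\xi}{\sin^2l+y},\qquad \operatorname{Re}\frac1{\cos(\sigma-i\xi)}\le\frac1{\cos\sigma\cosh\xi}.\]
Also $Y=\sqrt\omega\,e^{-u/2}\cos l$ and $\cos\sigma\ge\sqrt\omega$. Integrating, and then using \eqref{eq:W}, we get
\[M_1\ge\omega^N(2e^{u/2}W^\circ-W)\ge W\omega^N(2e^x-1),\qquad x=\frac u2-\frac{1+c}{4N}.\]
Choose $u=(1-c)/N$, so that $x=(1-3c)/(4N)\ge0$. By Inequality~\ref{i3},
\[\log(M_1/W)\ge-\frac{1-c}{2N}+2x-x^2=-\frac cN-x^2\ge-\varepsilon.\qedhere\]
\end{proof}

Set $\bar c_4=3/10$, $\bar c_5=7/25$, $\bar c_6=1/4$, and $\bar c_k=1/5$ for $k\ge7$. In each case $1-\bar c_k\ge4N/(5k)$.

\begin{lemma}\label{up}
Let $k\ge4$, $0\le c\le\bar c_k$ and $\delta\ge1$. There is a number $w>1$ such that
\[w^2\le\frac{k-1}2,\qquad 1-\frac1w\ge\frac{(1-c)^2\delta^2}{2N^2},\qquad \log\frac{M_\delta}W\le\log w-\Big(\Lambda-\frac34\Big)\Big(1-\frac1w\Big).\]
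\end{lemma}
\begin{proof}
Since $0<\delta<N$, the function $e^{\delta u}\omega^N$ of $u$ attains its maximum at some $u_0>0$. Put $w=\cosh u_0$. Then $\delta/N=\sinh u_0/(w-c)$, so
\[(1-c)\delta/N\le\tanh u_0\le\delta/N\le(k-2)/N.\]
The upper bound gives $w^2\le(2k-1)^2/(12k-15)\le(k-1)/2$. The lower bound gives the second claim, because $1-1/w\ge\frac12\tanh^2u_0$.

Choose $\tau$ so that $v=u_0$. Then $\omega'\ge1/w$. Put
\[g=X'^{\,2p/k}\,Y'^{\,2q/k}=\omega'e^{\delta u_0/k}\sin^2l.\]
By Inequality~\ref{i1}, $\delta u_0/k\ge(N/k)u_0\tanh u_0\ge\log w$, so $g\ge\sin^2l$. With $y=\sinh^2\xi$, the modulus of the denominator in \eqref{eq:herm} is
\[(X'^2+y)^p(Y'^2+y)^q\sqrt{\cos^2(\sigma+\tau)+y}\ \ge\ (g+y)^k\sqrt{\omega\omega'}\cosh\xi,\]
by H\"older's inequality and \eqref{eq:cos}. Since $I(g)\le I(\sin^2l)$, it follows that
\[1-f(s)\le W\,e^{\delta u}\omega^N\,\omega'^{-k}e^{-N\delta u_0/k}.\]
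The right side is largest at $u=u_0$. Hence
\[\log\frac{M_\delta}W\le\Big(2N\artanh\frac cw-\Lambda\Big)-\frac12\log\omega'+\frac{\delta u_0}{2k}.\]
The first term is at most $-\Lambda(1-1/w)$, by convexity of $\artanh$ on $[0,1)$. The second is at most $\frac12\log w$. For the third, note that $w-c\ge(N/k)(w-\frac15)$. Inequality~\ref{i2} then gives
\[\frac{\delta u_0}{2k}\le\frac{u_0\sinh u_0}{2(w-1/5)}\le\frac12\log w+\frac34\Big(1-\frac1w\Big).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{bln}}

Write $M_*,c_*$ for $M_0,c_0$ if $k$ is even, and for $M_1,c_1$ if $k$ is odd. By \eqref{eq:min}, the first claim follows once we show that $c_\delta>c_*$ for $\delta\ge2$. For $k\le3$ there is no such $\delta$, so let $k\ge4$.

\medskip\noindent\textbf{Locating $c_*$.}
Take $c=\bar c_k$. For $k=4$, the lower bound in \eqref{eq:W} gives $W>2.04$. For $k=5,6,7$, the value $W^\circ$ exceeds $2.6$, $2.9$ and $2.26$ respectively, and it increases with $k$ from $k=7$ on. For odd $k$, Lemma~\ref{low} gives $M_1\ge0.93\,W$. So $M_*(\bar c_k)>2$ in all cases, and $c_*<\bar c_k$.

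Put $\Lambda_0=\frac12\log(19(k-1))$. For $0\le c\le\bar c_k$ we have $\cos^2l\le0.65$, so \eqref{eq:W} gives $W\le2e^{\Lambda-\Lambda_0}$. For $1<w\le\sqrt{(k-1)/2}$ we have $\Lambda_0-\log w\ge\frac12\log38>1.81$. Hence
\begin{equation}\label{eq:psi}
\Psi(w):=\Big(\Lambda_0-\frac34\Big)\Big(1-\frac1w\Big)-\log w\ >\ \Big(1-\frac1w\Big)\Big(1.06-\frac{\log w}{w-1}\Big)>0 .
\end{equation}
If $0\le c\le\bar c_k$ and $\Lambda<\Lambda_0$, then $W<2$. For odd $k$, Lemma~\ref{up} also gives
\[\log(M_1/2)\le(\Lambda-\Lambda_0)/w-\Psi(w)<0.\]
So $M_*<2$ for such $c$, which include $c=0$. Thus $c_*>0$, and $\Lambda\ge\Lambda_0$ at $c=c_*$.

From now on $c=c_*$. Lemma~\ref{up} and \eqref{eq:psi} give
\begin{equation}\label{eq:MW}
M_\delta<W\qquad\text{for all }\delta\ge1.
\end{equation}

\noindent\textbf{$k$ even.}
Here $W=2$, so \eqref{eq:MW} shows that $c_\delta>c_*$ for $\delta\ge2$. To identify $c_*$, take $[a,b]=[-\alpha,\alpha]$. The Taylor expansion of $z^{-1/2}$ about $z=\cos^2\alpha$ shows that the polynomial with $p=q$ is
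\[f(t)=\cos t\,\sum_{j=0}^{k-1}\binom{-1/2}{j}\frac{(\cos^2t-\cos^2\alpha)^j}{\cos^{2j+1}\alpha}.\]
The condition $M_0=2$ is $f(0)=-1$, which is \eqref{eq:bln}.

\medskip\noindent\textbf{$k\ge7$ odd.}
Let $\delta\ge3$, take $w$ from Lemma~\ref{up}, and put $x=1-1/w$. By Lemmas~\ref{low} and~\ref{up}, we get $M_\delta<M_1=2$ provided that
\[\Big(\Lambda-\frac34\Big)x+\log(1-x)>\varepsilon.\]
Since $c\le1/5$, the number $x$ lies between $x_0=2.88/N^2$ and $x_1=1-\sqrt{2/(k-1)}$. The left side is concave in $x$, so it suffices to check these two values.

As $x_0<0.07$, the value at $x_0$ is at least $2.88(\Lambda-1.83)/N^2$. As $c\le\Lambda/(2N)$, we have $\varepsilon\le(\Lambda/2+1/16)/N^2$. The first bound exceeds the second because $\Lambda\ge\frac12\log114>2.3$. The value $x_1$ corresponds to $w\ge\sqrt3$. There \eqref{eq:psi} bounds the left side below by $0.42\,(1.06-0.76)>0.12$, while $\varepsilon<0.04$.

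\medskip\noindent\textbf{$k=5$.}
Only $\delta=3$ is left. Consider $f(t)=\kappa\int_0^{\cos t}(1-x^2)^3(x^2-d^2)\,dx$ with $0<d<1$. For a suitable $\kappa$, this is $5$-flat on $[0,\pi-\arccos d]$, with $p=4$ and $q=1$, provided that
\[\frac{16}{35}\Big(\frac19-d^2\Big)=\int_0^d(1-x^2)^3(d^2-x^2)\,dx.\]
At $d=7/25$, the left side exceeds $0.0149$ and the right side is less than $\frac23d^3<0.0147$. At $d=1/3$, the left side is the smaller one. Hence $c_3>7/25>c_*$.

\medskip\noindent\textbf{Monotonicity.}
Let $k\ge4$ and keep $c=c_*(k)$. Then $W_k\ge2$ by \eqref{eq:MW}, and $\Lambda\ge\Lambda_0>2$. By \eqref{eq:W},
\[W_{k+1}\ge W^\circ_{k+1}=\frac{2k+1}{2k+2}\,e^{\Lambda/N}W^\circ_k\ge e^{(\Lambda-1)/N}W_k>2e^{1/N}.\]
Together with Lemma~\ref{low}, this shows that $M_*>2$ at this $c$ when $k$ is replaced by $k+1$. So $c_*(k+1)<c_*(k)$. Theorem~\ref{flat} gives $c_*(2)=1/2$ and $c_*(3)=(3-\sqrt5)/2$, and both exceed $\bar c_4$.

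\medskip\noindent\textbf{Asymptotics.}
At $c=c_*$ we have $2\le W\le2e^\varepsilon$, so $W\to2$. By \eqref{eq:W}, $W\sim e^\Lambda\cos l/\sqrt{\pi k}$. Hence $\Lambda=O(\log k)$, so $c_*\to0$ and $\cos^2l\to1/2$. It follows that $\Lambda=\frac12\log(8\pi k)+o(1)$. Substituting $c_*=\tanh(\Lambda/2N)$ in \eqref{eq:min} completes the proof. \qed

\medskip
Two questions are not settled here. For $k\ge4$, we have not classified the faces of dimensions $3,\dots,2k-4$. For $4\le m<k$, we have not identified which polynomial attains the minimum in Theorem~\ref{flat}. We expect that it has simple critical points inside $(a,b)$, with $1-f$ vanishing to orders $2\lceil m/2\rceil$ and $2\lfloor m/2\rfloor$ at the endpoints, as we have shown for $m=2,3$ and $k$.

\section{Elementary inequalities}\label{ineqs}

In this section $u\ge0$ and $w=\cosh u$.

\begin{ineq}\label{i1}
We have $\frac12\tanh^2u\le u\tanh u-\log w\le1-1/w$. If $w\le k$, then $(1-\frac1{2k})\,u\tanh u\ge\log w$.
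\end{ineq}
\begin{proof}
The three expressions vanish at $u=0$, and their derivatives are $w^{-2}$ times $\tanh u$, $u$ and $\sinh u$. The last claim follows from the first inequality, since $u\le\sinh u\le k\tanh u$.
\end{proof}

\begin{ineq}\label{i2}
We have $u\sinh u/(w-\frac15)\le\log w+\frac32(1-1/w)$.
\end{ineq}
\begin{proof}
Use $1/(w-\frac15)\le1/w+1/(4w^2)$. Inequality~\ref{i1} bounds $u\sinh u/w$ by $\log w+1-1/w$. For the other term, use $u\sinh u\le w^2-1\le2w(w-1)$.
\end{proof}

\begin{ineq}\label{i3}
For $0\le c<1$ and $x\ge0$,
\[\log\frac{w-c}{1-c}\le\frac{u^2}{2(1-c)},\qquad \log(2e^x-1)\ge2x-x^2.\]
\end{ineq}
\begin{proof}
Bernoulli's inequality gives $(w-c)/(1-c)\le w^{1/(1-c)}$, and $w\le e^{u^2/2}$. The function $\log(2e^x-1)$ has value $0$ and slope $2$ at $x=0$, and its second derivative is at least $-2$ for $x\ge0$.
\end{proof}

\end{document}
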